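\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{The critical noise intensity and optimal moment growth for non-linear stochastic heat equations on $[0,1]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the $p$-th moment, $p>1$, of the stochastic heat equation on $[0,1]$ with Dirichlet boundary conditions depends on the noise intensity $\lambda$. We prove Xie's lower bound with optimal constants. For every Lipschitz coefficient $\sigma$ that vanishes only at $0$, we show that the upper and the lower moment Lyapunov exponents, divided by $\lambda^4$, are strictly increasing, so that each has at most one zero. If $|\sigma(u)|/u\to K>0$ as $u\to\infty$, there is a single critical intensity. It depends on $\sigma$ only through $K$ and is explicit for $p=2$. Without such a limit the two thresholds can differ. We also find the exact constant in the noise excitation, and the Lyapunov exponents of the asymptotic Anderson model on the line.
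\end{abstract}

\section{Introduction and main results}

The subject of this paper is the equation
\begin{align}\label{spde}
\begin{cases}
\partial_tu(t,x)=\frac12\Delta u(t,x)+\lambda\sigma(u(t,x))\dot w(t,x),& t>0,\ x\in(0,1),\\
u(t,0)=u(t,1)=0,\quad u(0,x)=u_0(x),
\end{cases}
\end{align}
where $\dot w$ is space-time white noise and $\lambda>0$ is the noise intensity. The boundary drains the solution while the noise raises its moments, and we ask exactly when each effect prevails. The following assumption {\bf A} is in force.

\smallskip\noindent
$(A.1)$ $u_0$ is non-random, continuous, non-negative, not identically zero, and $u_0(0)=u_0(1)=0$.\\
$(A.2)$ $\sigma(0)=0$ and $\sigma$ is Lipschitz continuous with constant $K_U$.\\
$(A.3)$ $\sigma(u)\neq0$ for all $u>0$.

\smallskip\noindent
By the solution $u_\lambda$ we mean the continuous field, adapted to the filtration $\{\F_t\}$ of the noise, that satisfies
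\[
u(t,x)=\int_0^1g_D(t,x,y)u_0(y)dy+\lambda\int_0^t\!\!\int_0^1g_D(t-s,x,y)\sigma(u(s,y))w(dsdy),
\]
where $g_D$ is the Dirichlet heat kernel of $\frac12\Delta$; see \cite{Wal}. It is non-negative. Changing $w$ into $-w$ if necessary, we take $\sigma\ge0$ on $[0,\infty)$. We write
\begin{gather*}
\varphi(x)=\sin\pi x,\qquad \mu=\frac{\pi^2}2,\qquad c_p=\frac{p(p^2-1)}{24},\\
K_-=\liminf_{u\to\infty}\frac{\sigma(u)}u,\qquad K_+=\limsup_{u\to\infty}\frac{\sigma(u)}u .
\end{gather*}
Thus $\mu$ is the principal eigenvalue of $-\frac12\Delta$ and $\varphi$ is its eigenfunction.

Earlier lower bounds use a condition stronger than $(A.3)$, namely
\begin{align}\label{KL}
\sigma(u)\ge K_Lu\quad\text{for all }u\ge0,\qquad K_L>0 .
\end{align}
Under it, the key theorem of Xie \cite[Theorem 1.3]{Xie} is an estimate of the form
\begin{align}\label{xie}
\E[u_\lambda(t,x)^2]\ge\kappa_1\exp(-2\pi^2t+\kappa_2\lambda^4K_L^4t)
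\end{align}
for $x$ away from the boundary, with unspecified $\kappa_1,\kappa_2>0$. It accounts for two phenomena. First, for $p\ge2$ the $p$-th moment, which decays exponentially for $\lambda$ below some $\lambda_L$, grows exponentially for $\lambda$ above some $\lambda_U$; see Foondun and Nualart \cite{FN} and \cite{Xie}. Second, at a fixed time its logarithm is of order $\lambda^4$ as $\lambda\to\infty$; see Khoshnevisan and Kim \cite{KK}, Foondun and Joseph \cite{FJ}, and \cite{Xie}.

These results have been extended to fractional operators, coloured noises and other domains \cite{Nua,GN,CCL}, again with unspecified constants and with a gap between the two regimes. The moments are monotone in $\lambda$ \cite{FN}, but this does not exclude a whole interval of intensities with exponent zero. Exact exponents are known for the linear equation on $\R$, by Chen \cite{Chen} for integer $p$ and by Das and Tsai \cite{DT} and Ghosal and Lin \cite{GL} for real $p$. For the linear equation on an interval there are predictions in the physics literature \cite{BLD}.

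Our first result is the optimal form of \eqref{xie}, for moments of all real orders $p\ge1$.

\begin{thm}\label{T1}
Assume \eqref{KL}, and let $u_0\ge\eta\varphi$ with $\eta>0$. Then for all $p\ge1$, $\lambda>0$, $t\ge0$ and $x\in[0,1]$,
\begin{align}\label{main}
\E[u_\lambda(t,x)^p]\ge(\eta\sin\pi x)^p\exp\Big(-\frac{p\pi^2}2\,t+\frac{p(p^2-1)}{24}\lambda^4K_L^4\,t\Big).
\end{align}
For general $u_0$ and $t\ge\delta>0$, the same bound holds with $t-\delta$ in place of $t$ on the right, and with some $\eta>0$ that depends only on $u_0$ and $\delta$.
\end{thm}

\begin{rem}
Neither constant in the exponent can be improved. For $\sigma(u)=K_Lu$ and $u_0=\eta\varphi$, \eqref{main} becomes an equality as $\lambda\to0$, and the upper bound in \eqref{gam} below shows that $c_p$ cannot be raised.
\end{rem}

We turn to the gap between $\lambda_L$ and $\lambda_U$. From here on $p>1$ is real and \eqref{KL} is not assumed. Set
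\[
\Gamma_p^+(\lambda)=\limsup_{t\to\infty}\frac1t\log\E[u_\lambda(t,x)^p],\qquad
\Gamma_p^-(\lambda)=\liminf_{t\to\infty}\frac1t\log\E[u_\lambda(t,x)^p].
\]
We shall see in Section 3 that these numbers are finite and independent of $x\in(0,1)$. They do not change if $u_\lambda(t,x)$ is replaced by $\|u_\lambda(t)\|_{L^q}$, $1\le q\le\infty$.

\begin{thm}\label{T2}
The functions $\lambda^{-4}\Gamma_p^+(\lambda)$ and $\lambda^{-4}\Gamma_p^-(\lambda)$ are strictly increasing on $(0,\infty)$. There are $\lambda_L\le\lambda_U$ in $[0,\infty]$, depending on $p$ and $\sigma$ but not on $u_0$, such that
\begin{align*}
&\Gamma_p^+(\lambda)<0\ \text{ for }\lambda<\lambda_L,&&\Gamma_p^+(\lambda)>0\ \text{ for }\lambda>\lambda_L,\\
&\Gamma_p^-(\lambda)<0\ \text{ for }\lambda<\lambda_U,&&\Gamma_p^-(\lambda)>0\ \text{ for }\lambda>\lambda_U.
\end{align*}
\end{thm}

So the transition at $\lambda_L$, from exponential stability to exponential instability, is sharp for every $\sigma$ satisfying {\bf A}. To locate it we compare with the linear equation $\lambda\sigma(u)=\beta u$.

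\begin{thm}\label{T3}
$(i)$ For the linear equation with $\beta\ge0$, the two exponents have a common value $\gamma_p(\beta)$, independent of $u_0$. The function $\gamma_p$ is continuous, has exactly one zero $\beta_p>0$, and satisfies
\begin{align}\label{gam}
c_p\beta^4-p\mu\le\gamma_p(\beta)\le c_p\beta^4 .
\end{align}
$(ii)$ For every $\sigma$ satisfying {\bf A},
\[
\Gamma_p^+(\lambda)\le\max\{\gamma_p(\lambda K_+),-\mu\},\qquad
\Gamma_p^-(\lambda)\ge\gamma_p(\lambda K_-)\ \text{ if }\ \gamma_p(\lambda K_-)>-\mu .
\]
$(iii)$ For $\beta>0$ we have $\gamma_2(\beta)=a^2-b^2$, where $a>0$ and $b\in(\pi/2,\pi)$ solve
\[
a\tanh a=\beta^2/2=-b\tan b .
\]
Hence $\beta_2=(2a_*\tanh a_*)^{1/2}\approx2.156$, where $a_*\approx2.365$ is the root of $\tan a+\tanh a=0$ in $(\pi/2,\pi)$.
\end{thm}

\begin{cor}\label{C4}
With the convention $\beta_p/0=\infty$,
\begin{align}\label{window}
\beta_p/K_+\le\lambda_L\le\lambda_U\le\beta_p/K_- .
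\end{align}
If $K_-=K_+=K>0$, then $\lambda_L=\lambda_U=\beta_p/K$, and $\Gamma_p^+(\lambda)=\Gamma_p^-(\lambda)=\gamma_p(\lambda K)$ for all $\lambda\ge\beta_p/K$. On the other hand, given $p>1$ and any values $0<K_-<K_+$, there is a $\sigma$ satisfying $(A.2)$ and \eqref{KL} for which $\lambda_L=\beta_p/K_+$ and $\lambda_U=\beta_p/K_-$.
\end{cor}

\begin{rem}
$(i)$ Thus $\lambda_L=\lambda_U$ is false under the assumptions of \cite{Xie} alone. When $\lambda_L<\lambda<\lambda_U$, the moment is exponentially small along one sequence of times and exponentially large along another.

$(ii)$ Finding an explicit second moment exponent is mentioned as an open problem in \cite{Nua}. Theorem \ref{T3}$(iii)$ gives it for the Laplacian on an interval. The eigenfunction behind it is the two-particle case of Gaudin's Bethe ansatz in a box \cite{Gau}, which we verify directly.

$(iii)$ We have $(p-1)\beta_p^4\to6\pi^2$ as $p\downarrow1$. Indeed, \eqref{gam} gives $\beta_p^4\le12\pi^2/(p^2-1)$. Conversely, let $q>p$ and $\theta=(p-1)/(q-1)$. The first moment has exponent $-\mu$, so H\"older's inequality and \eqref{gam} give $0\le-(1-\theta)\mu+\theta c_q\beta_p^4$. Now let $p\downarrow1$ and then $q\downarrow1$.

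$(iv)$ We do not obtain a closed formula for $\gamma_p$ when $p\ne2$, nor do we identify the non-linear exponents when they lie below $-\mu$.
\end{rem}

The next theorem gives the constant in the noise excitation.

\begin{thm}\label{T5}
For every $t>0$ and every compact interval $\Lambda\subset(0,1)$,
\begin{align*}
c_pK_-^4t&\le\liminf_{\lambda\to\infty}\lambda^{-4}\log\inf_{x\in\Lambda}\E[u_\lambda(t,x)^p]\\
&\le\limsup_{\lambda\to\infty}\lambda^{-4}\log\sup_{x\in[0,1]}\E[u_\lambda(t,x)^p]\le c_pK_+^4t .
\end{align*}
In particular, if $K_-=K_+=K$, the energy $\mathcal E_p(t,\lambda)=(\E\|u_\lambda(t)\|_{L^p}^p)^{1/p}$ satisfies $\lambda^{-4}\log\mathcal E_p(t,\lambda)\to(p^2-1)K^4t/24$.
\end{thm}

Joseph, Khoshnevisan and Mueller \cite{JKM} asked whether, on the whole line, some integer moment has a Lyapunov exponent when $\sigma(u)/u$ has a positive limit. They call this the asymptotic Anderson model. Under $(A.2)$ and $(A.3)$ the answer is yes, for all real orders.

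\begin{cor}\label{C6}
Let $u$ solve $\partial_tu=\frac12\Delta u+\sigma(u)\dot w$ on $\R$, with a bounded, continuous, non-negative initial value that is not identically zero. Assume $(A.2)$, $(A.3)$ and $K_-=K_+=K$. Then for all $p>1$ and $x\in\R$,
\[
\lim_{t\to\infty}\frac1t\log\E[u(t,x)^p]=\lim_{t\to\infty}\frac1t\log\sup_{y\in\R}\E[u(t,y)^p]=\frac{p(p^2-1)}{24}K^4 .
\]
\end{cor}

Two ideas drive the proofs. For Theorem \ref{T1}, we show that Brownian motion conditioned to stay in $(0,1)$ produces larger moments than free Brownian motion, because its drift is a contraction. Junk \cite{Junk} proved comparisons of a similar kind for polymers, using other orders on the underlying walks. For Theorem \ref{T2}, we use that raising $\lambda$ amounts to enlarging the interval. With high probability this multiplies the solution by a fixed factor in each block of time, and the convexity method of Cox, Fleischmann and Greven \cite{CFG} lets these factors accumulate although the equation is non-linear.

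Sections 2 and 3 prove Theorems \ref{T1} and \ref{T2}. Section 4 treats Theorem \ref{T3} and Corollary \ref{C4}, and Section 5 treats Theorem \ref{T5} and Corollary \ref{C6}. The main quoted results are stated in the Appendix.

\section{Proof of Theorem \ref{T1}}

We need the equation on other intervals, all driven by one white noise on $[0,\infty)\times\R$. For a bounded open interval $I$, let $\C_I$ be the set of non-negative continuous functions on $\R$ that vanish outside $I$. Let $\C_\R$ be the set of bounded non-negative continuous functions. We write $u^{I,f}$ for the solution on $I$ started from $f\in\C_I$, extended by zero, and $Z^{I,f}$ for this solution when $\lambda\sigma(u)=\beta u$. We drop $I$ when $I=(0,1)$. If $I=(a,a+L)$, then
\begin{align}\label{scale}
u^{I,f}(L^2t,a+Lx)\ \text{ solves \eqref{spde} with intensity }\lambda\sqrt L
\end{align}
for another white noise.

Let $g$ be the free heat kernel, $P_t$ the Dirichlet semigroup on $(0,1)$, and $\|\cdot\|_k$ the norm of $L^k(\Omega)$. We use the standard bounds (see \cite{Dav})
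\begin{align}\label{kernel}
g_D\le g,\qquad c(t)\varphi(x)\varphi(y)\le g_D(t,x,y)\le Ct^{-3/2}\varphi(x)\varphi(y),\qquad c(t)>0 .
\end{align}

The first lemma collects the comparison principles. The method is that of \cite{CFG}, which was carried over to stochastic heat equations in \cite{JKM,FN,CK}. We include the proof because we need domain monotonicity and \eqref{ray}.

\begin{lem}\label{comp}
Assume only $(A.2)$, and let $I$ be bounded.

$(i)$ Let $I\subset J$, where either $J=\R$ or the endpoints of $I$ and $J$ lie in a common arithmetic progression. If $f\in\C_I$, $h\in\C_J$ and $f\le h$, then $0\le u^{I,f}\le u^{J,h}$ almost surely.

$(ii)$ Let $p\ge1$, let $\nu$ be a finite measure on $I$, and put $V(f)=\E[(\int u^{I,f}(t,x)\nu(dx))^p]$. Then
\begin{align}\label{ray}
V(\theta f)\ge\theta V(f)\qquad\text{for all }\theta\ge1 .
\end{align}
Moreover, $V(f)$ does not decrease if $\lambda\sigma$ is replaced by a Lipschitz function that vanishes at $0$ and has larger absolute value.

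$(iii)$ If $I_n\uparrow\R$, $f_n\in\C_{I_n}$ and $f_n\uparrow h\in\C_\R$, then $u^{I_n,f_n}(t,x)\to u^{\R,h}(t,x)$ in $L^2(\Omega)$.
\end{lem}

\begin{proof}
For $(iii)$, put $e(t,x)=\limsup_n\E|u^{I_n,f_n}(t,x)-u^{\R,h}(t,x)|^2$. This is bounded on bounded time intervals. The Dirichlet kernels increase to $g$, so the mild equations and Fatou's lemma give $e(t,x)\le C\int_0^t\int g(t-s,x,y)^2e(s,y)dyds$. Hence $e=0$. In $(i)$ we may therefore assume that $J$ is bounded.

By Theorem \ref{Gy} it suffices to prove $(i)$ and $(ii)$ for the lattice systems
\[
dX_i=(\Delta_IX)_i\,dt+\rho(X_i)dB_i .
\]
Here $\Delta_I$ is half the discrete Dirichlet Laplacian, $\rho$ is a positive multiple of $\lambda\sigma$, and in $(i)$ the same lattice is used for $I$ and $J$. The coefficients are Lipschitz. Thus the system is the limit in every $L^k(\Omega)$, as $\tau\to0$, of the splitting scheme that alternates two steps: applying $e^{\tau\Delta_I}$, and running the scalar equations $dX_i=\rho(X_i)dB_i$ for time $\tau$. Both steps preserve order and fix $0$, and $0\le e^{\tau\Delta_I}\le e^{\tau\Delta_J}$ entrywise. This proves $(i)$.

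For $(ii)$, let $\mathcal K$ be the cone of continuous, non-decreasing functions $F$ of polynomial growth on $\R_+^d$ such that
\begin{align}\label{dcx}
F(x+y+z)-F(x+y)-F(x+z)+F(x)\ge0\qquad(x,y,z\in\R_+^d).
\end{align}
It contains $(\sum\alpha_ix_i)^p$ for $\alpha_i\ge0$, and it is preserved by composition with a non-negative matrix. It is also preserved by the transition operator $T_i$ of the scalar equation acting on coordinate $i$. To see this, it is enough to check \eqref{dcx} for $y$ and $z$ along coordinate axes. If neither axis is the $i$-th, this is immediate. If exactly one is, it follows because the scalar equation preserves order. If both are, it is the preservation of convexity in Theorem \ref{Ho}.

The lattice version of $V$ is therefore a limit of elements of $\mathcal K$. So it is convex along rays and vanishes at $0$, which gives \eqref{ray}. By Theorem \ref{Ho}, increasing $|\rho|$ increases $T_iF$ for each $F\in\mathcal K$. Induction on the steps of the scheme gives the last assertion.
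\end{proof}

Put $A_\beta(t)=\E[Z^{\R,1}(t,0)^p]$.

\begin{lem}\label{flat}
Let $p\ge1$, and let $f\ge0$ be a random initial value independent of the noise, with $\sup_y\|f(y)\|_{p\vee2}<\infty$. Then
\[
\|Z^{\R,f}(t,x)\|_p\le A_\beta(t)^{1/p}\sup_y\|f(y)\|_p .
\]
Moreover, $A_\beta(t)\ge\exp(c_p\beta^4t)$ for all $t\ge0$.
\end{lem}

\begin{proof}
We have $Z^{\R,f}(t,x)=\int\mathcal Z(t,x;y)f(y)dy$, where $\mathcal Z\ge0$ is the fundamental solution \cite{AKQ}. Minkowski's inequality, applied conditionally on the noise, gives the first bound. Taking $f=Z^{\R,1}(s,\cdot)$ shows that $A_\beta(t+s)\le A_\beta(t)A_\beta(s)$. Thus $A_\beta(t)\ge A_\beta(nt)^{1/n}$, and we let $n\to\infty$ using Theorem \ref{GLthm}.
\end{proof}

For finite measures on $\R$, write $\nu'\preceq\nu$ if $\nu'$ is the image $S_\#\nu$ of $\nu$ under a non-decreasing $1$-Lipschitz map $S:\R\to\R$. This is the dispersive order, and it is transitive. Let
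\[
q(t,x,y)=e^{\mu t}g_D(t,x,y)\varphi(y)/\varphi(x).
\]
This is the transition density of $dX=\pi\cot(\pi X)dt+dB$, a diffusion that never leaves $(0,1)$. Denote by $\nu Q_t$ and $\nu G_t$ the evolution of a measure $\nu$ under $q$ and under $g$.

\begin{lem}\label{disp}
If $\nu'\preceq\nu$ and $\nu'$ is carried by $(0,1)$, then $\nu'Q_t\preceq\nu G_t$.
\end{lem}

\begin{proof}
By the Arzel\`a--Ascoli theorem, the set of measures $\preceq\nu G_t$ is weakly closed. Let $b_m$ equal $\pi\cot\pi x$ on $[1/m,1-1/m]$, extended by constants to a continuous function on $\R$. It is Lipschitz and non-increasing. For small $\tau$ the map $x\mapsto x+\tau b_m(x)$ is therefore non-decreasing and $1$-Lipschitz.

A step of the Euler scheme for the drift $b_m$ applies this map and then convolves with a Gaussian density. By Theorem \ref{LT} and induction, the law of the scheme at time $t=n\tau$, started from $\nu'$, is $\preceq\nu G_t$. Let $n\to\infty$ and then $m\to\infty$. The diffusion with drift $b_m$ agrees with $X$ until it leaves $[1/m,1-1/m]$, so the limit is $\nu'Q_t$.
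\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{comp} it suffices to treat the linear equation with $\beta=\lambda K_L$. Conditioning $Z^{u_0}(t,x)$ on the noise after time $\delta$ gives the solution started at time $\delta$ from $P_\delta u_0$, and $P_\delta u_0\ge\eta\varphi$ by \eqref{kernel}. By Jensen's inequality, the second assertion thus follows from the first. In view of Lemma \ref{flat}, it remains to show that, for $x\in(0,1)$,
\begin{align}\label{goal}
\E[Z^\varphi(t,x)^p]\ge e^{-p\mu t}\varphi(x)^pA_\beta(t).
\end{align}

For $k\in\{q,g\}$, with $s_0=0$ and $y_0=x$, define
\[
Y[k]=1+\sum_{n\ge1}\beta^n\int_{0<s_1<\dots<s_n<t}\int_{\R^n}\prod_{i=1}^nk(s_i-s_{i-1},y_{i-1},y_i)\prod_{i=1}^nw(ds_idy_i).
\]
Reversing time in the chaos expansions shows that $Z^\varphi(t,x)$ has the law of $e^{-\mu t}\varphi(x)Y[q]$, and that $Z^{\R,1}(t,x)$ has the law of $Y[g]$. So \eqref{goal} says that $\E[Y[q]^p]\ge\E[Y[g]^p]$.

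We make two approximations. First, convolve $w$ in space with a centred Gaussian density of variance $\varepsilon$. The resulting noise $w_\varepsilon$ has a spatial covariance $R$ that is even and decreasing on $[0,\infty)$. Replacing $w$ by $w_\varepsilon$ convolves the chaos kernels in each $y_i$, so each term converges in $L^2(\Omega)$ as $\varepsilon\to0$. The squared norm of the $n$-th term is at most $C^n/\lfloor n/2\rfloor!$, uniformly in $\varepsilon$. By hypercontractivity the series converges to $Y[k]$ in $L^p(\Omega)$. The mollified series equals
\[
\mathbf E\exp\Big(\beta\int_0^tw_\varepsilon(ds,X_s)-\tfrac12\beta^2R(0)t\Big),
\]
where $\mathbf E$ averages over the process $X$ with transition density $k$ started at $x$.

Second, put $\tau=t/n$ and replace $X_s$ by $X_{j\tau}$ for $s\in((j-1)\tau,j\tau]$. For each continuous path the exponent is Gaussian with fixed variance and converges in $L^2(\Omega)$. So this approximation also converges in $L^p(\Omega)$. It has the form $\mathbf E\prod_{j=1}^n\omega_j(X_{j\tau})$, where the $\omega_j$ are independent copies of $\omega=\exp(\xi-\frac12\E\xi^2)$ and $\xi$ is a centred Gaussian field on $\R$ with covariance $\beta^2\tau R(y-z)$.

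The $p$-th moments of these approximations for $g$ and $q$ are $U_n(\delta_x)$ and $U_n'(\delta_x)$, where $U_0(\nu)=U_0'(\nu)=\nu(\R)^p$ and
\[
U_{j+1}(\nu)=\E\,U_j(\omega\cdot\nu G_\tau),\qquad U'_{j+1}(\nu)=\E\,U'_j(\omega\cdot\nu Q_\tau).
\]
We claim that $U_j'(\nu')\ge U_j(\nu)$ whenever $\nu'\preceq\nu$ and $\nu'$ is carried by $(0,1)$. This is clear for $j=0$. Suppose it holds for $j$, and put $m=\nu G_\tau$. By Lemma \ref{disp}, $\nu'Q_\tau=S_\#m$ for a non-decreasing $1$-Lipschitz map $S$. Hence
\[
U'_{j+1}(\nu')=\E\,U_j'\big(S_\#((\omega\circ S)\cdot m)\big)\ge\E\,U_j((\omega\circ S)\cdot m).
\]
Now $U_j(\nu)=\E[(\int Y_jd\nu)^p]$ for a non-negative integrable random field $Y_j$, which we take independent of $\xi$. Also $R(S(y)-S(z))\ge R(y-z)$, with equality for $y=z$. Kahane's inequality (Theorem \ref{Ka}), applied conditionally on $Y_j$ to the measure $Y_j\cdot m$, gives
\[
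\E\,U_j((\omega\circ S)\cdot m)\ge\E\,U_j(\omega\cdot m)=U_{j+1}(\nu).
\]
This proves the claim. Taking $\nu=\nu'=\delta_x$ and removing the approximations gives \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Put $N(f)=\int_0^1f\varphi\,dx$. We write $N_J$ for the same functional on an interval $J$, with $\varphi$ rescaled to $J$. The next three lemmas are stated on $(0,1)$, and by \eqref{scale} they hold on every bounded interval. For $f\ge f'$ in $\C_{(0,1)}$, let
\[
v=u^f-u^{f'}\ge0,\qquad v_0=f-f' .
\]
The choice $f'=0$ gives $v=u^f$.

\begin{lem}\label{mom}
Let $k\ge2$ and $0<t\le T$. There are constants $C$, depending only on $k$, $T$ and an upper bound for $\lambda K_U$, and $C_t$, depending also on $t$, such that
\begin{align}
&\|v(t,x)\|_k\le Ct^{-3/2}\varphi(x)N(v_0),\label{m1}\\
&\|N(v(t))-e^{-\mu t}N(v_0)\|_k\le Ct^{1/4}N(v_0),\label{m2}\\
&\E\big[\|v(t)\|_{C^{1/4}}^k\big]\le C_tN(v_0)^k,\label{m3}\\
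&\E\big[\|v(t)-P_tv_0\|_{L^\infty}^{16}\big]\le Ct^2\|v_0\|_{L^\infty}^{16}.\label{m4}
\end{align}
\end{lem}

\begin{proof}
We first show that
\begin{align}\label{k2}
\int_0^1\varphi(x)^2g_D(r,x,y)^2dx\le Cr^{-1/2}\varphi(y)^2 .
\end{align}
By symmetry let $y\le1/2$. Comparison with the half-line gives $g_D\le g\cdot\min\{1,2xy/r\}$. If $x\le2y$, then $xg_D\le2yr^{-1/2}$. Otherwise $x\le2|x-y|$, and $xg_D\le8y(x-y)^2r^{-1}g\le Cyr^{-1/2}$. Thus $\varphi(x)g_D(r,x,y)\le Cr^{-1/2}\varphi(y)$. Since $P_r\varphi\le\varphi$, \eqref{k2} follows.

By the inequalities of Burkholder and Minkowski, $F(t,x)=\|v(t,x)\|_k^2$ satisfies
\begin{align}\label{bdg}
F(t,x)\le2(P_tv_0(x))^2+C\int_0^t\!\!\int_0^1g_D(t-s,x,y)^2F(s,y)dyds .
\end{align}
Also $(P_tv_0(x))^2\le N(v_0)\int g_D(t,x,z)^2v_0(z)\varphi(z)^{-1}dz$ by the Cauchy--Schwarz inequality. Iterating \eqref{bdg} gives
\[
F(t,x)\le2N(v_0)\sum_{n\ge0}C^n\int_0^1H_n(t,x,z)\frac{v_0(z)}{\varphi(z)}dz,
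\]
where $H_n$ is the space-time convolution of $n+1$ copies of $g_D^2$.

One of the $n+1$ time increments in $H_n$ is at least $t/(n+1)$. Bound that factor by the last inequality in \eqref{kernel}, and integrate out the space variables on both sides of it by \eqref{k2}. This gives
\[
H_n(t,x,z)\le\frac{C^{n+1}(n+1)^4}{\lfloor n/2\rfloor!}\,t^{-3}\varphi(x)^2\varphi(z)^2,
\]
and \eqref{m1} follows. Using \eqref{k2} for all $n+1$ factors instead gives $\int\varphi(x)^2F(t,x)dx\le Ct^{-1/2}N(v_0)^2$. This implies \eqref{m2}, because
\[
N(v(t))-e^{-\mu t}N(v_0)=\lambda\int_0^t\!\!\int_0^1e^{-\mu(t-s)}\varphi(y)\big(\sigma(u^f)-\sigma(u^{f'})\big)(s,y)\,w(dsdy).
\]

Finally, let $W$ be a stochastic convolution whose integrand is bounded by $B$ in $L^k(\Omega)$. The usual kernel estimates \cite{Wal} give
\[
\|W(t,x)-W(t,y)\|_k\le CB\min\{t^{1/4},|x-y|^{1/2}\}\le CBt^{1/8}|x-y|^{1/4},
\]
and $W(t,0)=0$. By \eqref{bdg} and Gronwall's lemma, $F\le C\|v_0\|_{L^\infty}^2$. Kolmogorov's criterion with $k=16$ now gives \eqref{m4}. For \eqref{m3}, we may take $k>4$. Restart the mild equation at time $t/2$, bound the new initial value and the integrand by \eqref{m1}, and apply Kolmogorov's criterion with the exponent $1/2$.
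\end{proof}

Let $M(t)=\E[N(u_\lambda(t))^p]$, and note that $\E[N(u^f(t))]=e^{-\mu t}N(f)$. The Markov property, Jensen's inequality, \eqref{kernel} and Lemma \ref{mom} give
\begin{gather*}
e^{-p\mu s}M(t)\le M(t+s)\le CM(t)\qquad(0\le s\le1),\\
c\,\varphi(x)^pM(t)\le\E[u_\lambda(t+1,x)^p]\le\E\|u_\lambda(t+1)\|_{L^\infty}^p\le CM(t).
\end{gather*}
Hence $\Gamma_p^\pm$ are the upper and lower limits of $t^{-1}\log M(t)$, and they can be computed along any arithmetic progression of times. This also proves the statements made before Theorem \ref{T2}.

The next lemma is a uniform version of strict positivity. The iteration in its proof is Mueller's \cite{Mue}.

\begin{lem}\label{pos}
Given $T,\varepsilon>0$ and a compact set $\Lambda\subset(0,1)$, there is $c>0$ such that, for all $f\ge f'$,
\[
\PP\Big(\min_\Lambda v(T)\ge cN(v_0)\Big)\ge1-\varepsilon .
\]
\end{lem}

\begin{proof}
Let $n_0=N(v_0)>0$. By \eqref{m2} and \eqref{m3} there are $s\in(0,T/2)$ and $B$, independent of $f$ and $f'$, such that with probability at least $1-\varepsilon/2$,
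\[
N(v(s))\ge n_0/2\quad\text{and}\quad\|v(s)\|_{C^{1/4}}\le Bn_0 .
\]
Recall that $v(s)$ vanishes at $0$ and $1$. On this event, therefore, $v(s)\ge n_0/4$ on an $\F_s$-measurable interval $\Lambda_0\subset[\delta,1-\delta]$ of length $\delta$, where $\delta>0$ depends only on $B$ and $\Lambda$. We take $\delta$ so small that $\Lambda\subset[\delta,1-\delta]$.

Let $\tau=(T-s)/m$ with $m$ large. Let $\Lambda_{j+1}$ be the set of points of $[\delta,1-\delta]$ within distance $\sqrt\tau$ of $\Lambda_j$. Since $m\sqrt\tau\ge1$, we have $\Lambda_m=[\delta,1-\delta]$. Choose a continuous $\chi_j$ with $0\le\chi_j\le1_{\Lambda_j}$ that equals $1$ at distance at least $\sqrt\tau$ from the complement of $\Lambda_j$. Each point of $\Lambda_{j+1}$ has, within distance $3\sqrt\tau$, an interval of length $\sqrt\tau$ on which $\chi_j=1$. So for large $m$ we have $P_\tau\chi_j\ge2\kappa$ on $\Lambda_{j+1}$, with an absolute constant $\kappa>0$.

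Suppose that $v(s+j\tau)\ge h$ on $\Lambda_j$, where $h=\kappa^jn_0/4$. By Lemma \ref{comp}$(i)$, after time $s+j\tau$ the field $v$ dominates the difference of the solutions restarted from $u^{f'}(s+j\tau)+h\chi_j$ and from $u^{f'}(s+j\tau)$. By \eqref{m4}, with conditional probability at least $1-C\tau^2$, this difference is at least $\kappa h$ on $\Lambda_{j+1}$ at time $s+(j+1)\tau$. The probability that one of the $m$ steps fails is at most $Cm\tau^2$, which is less than $\varepsilon/2$ for large $m$. Take $c=\kappa^m/4$.
\end{proof}

\begin{lem}\label{irr}
For every non-zero $f\in\C_{(0,1)}$, every compact $\Lambda\subset(0,1)$ and every $R>0$, there is $s>0$ with $\PP(\min_\Lambda u^f(s)\ge R)>0$.
\end{lem}

\begin{proof}
By Lemma \ref{pos} and the Markov property, it suffices to find, for each $R$, a time $s$ with $\PP(N(u^f(s))>R)>0$. Let $\Phi_r$ be the flow of $y'=\lambda\sigma(y)$. By $(A.3)$, $\Phi_r(y)\uparrow\infty$ as $r\to\infty$ for each $y>0$. Fix $r$ with $N(\Phi_r\circ f)>R$.

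By Girsanov's theorem there is an equivalent probability under which $u^f$ solves, on $[0,s]$, the equation with the additional drift $(r/s)\lambda\sigma(u)$. Put $y(t,x)=\Phi_{rt/s}(f(x))$. The functions $f$ and $\sigma\circ\Phi_{r'}\circ f$, $r'\le r$, form a compact family of continuous functions vanishing at $0$ and $1$. On this family $P_t$ tends to the identity uniformly as $t\to0$. Hence, as $s\to0$ and uniformly in $t\le s$ and $x$,
\[
y(t)=P_tf+\frac rs\int_0^tP_{t-t'}\lambda\sigma(y(t'))dt'+o(1).
\]
Under the new probability, $e(t)=\sup_x\|u^f(t,x)-y(t,x)\|_2$ therefore satisfies
\[
e(t)\le o(1)+Cs^{1/4}\Big(1+\sup_{[0,s]}e\Big)+\frac{r\lambda K_U}s\int_0^te(t')dt' .
\]
Gronwall's lemma gives $\sup_{[0,s]}e\to0$. So for small $s$ the event $\{N(u^f(s))>R\}$ has positive probability under both measures.
\end{proof}

We now display the initial value in the notation and write $\Gamma_p^\pm(\lambda;f)$.

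\begin{lem}\label{strict}
If $L>1$ is rational and $f,h\in\C_{(0,1)}$ are non-zero, then
\[
\Gamma_p^\pm(\lambda\sqrt L;h)>L^2\,\Gamma_p^\pm(\lambda;f).
\]
\end{lem}

\begin{proof}
Let $I=(0,1)$ and $J=(-r,1+r)$, where $r=(L-1)/2$. We use the intensity $\lambda$ on both intervals.

\emph{Step 1.} We show that for each $\varepsilon>0$ there is $c>0$ such that
\begin{align}\label{gain}
\PP\big(u^{J,\psi}(2)\ge(1+c)u^{I,\psi}(2)\text{ everywhere}\big)\ge1-\varepsilon\qquad\text{for all }\psi\in\C_I .
\end{align}
Put $m=\int\psi$. Then $N(\psi)\le m\le N_J(\psi)/c_0$, with $c_0>0$ depending only on $L$. By Lemma \ref{pos} on $J$, with probability at least $1-\varepsilon/3$ we have $u^{J,\psi}(1)\ge c_1m$ on $[-r/2,0]$, where $u^{I,\psi}$ vanishes. Since $u^{J,\psi}\ge u^{I,\psi}$ everywhere, on this event
\[
N_J\big(u^{J,\psi}(1)-u^{I,\psi}(1)\big)\ge c_2m .
\]
Let $\bar u$ be the solution on $J$ started at time $1$ from $u^{I,\psi}(1)$, so that $\bar u(2)\ge u^{I,\psi}(2)$. By Lemma \ref{pos} again, $u^{J,\psi}(2)-\bar u(2)\ge c_3m$ on $[0,1]$, outside a further event of probability $\varepsilon/3$. By \eqref{m3}, $\|u^{I,\psi}(2)\|_{L^\infty}\le Bm$ outside an event of probability $\varepsilon/3$. The constants do not depend on $\psi$, so \eqref{gain} holds with $c=c_3/B$.

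\emph{Step 2.} Let $u=u^{I,f}$, and put $V_n(\psi)=\E[N_J(u^{J,\psi}(2n))^p]$ for $\psi\in\C_J$. Let $u_j$ be the value at time $2j$ of the solution on $J$ started at time $2j-2$ from $u(2j-2)$. Then $u_j\ge u(2j)$. By \eqref{gain}, the event $E_j=\{u_j\ge(1+c)u(2j)\}$ has conditional probability at least $1-\varepsilon$ given $\F_{2j-2}$. The Markov property, the monotonicity of $V_n$ and \eqref{ray} give
\begin{align*}
V_{n-j+1}(u(2j-2))&=\E[V_{n-j}(u_j)\mid\F_{2j-2}]\\
&\ge\E\big[(1+c)^{1_{E_j}}V_{n-j}(u(2j))\mid\F_{2j-2}\big].
\end{align*}
With $S_n=\sum_{j\le n}1_{E_j}$, iteration yields
\[
V_n(f)\ge c_0^p\,\E\big[(1+c)^{S_n}N(u(2n))^p\big].
\]

\emph{Step 3.} A union bound gives $\PP(S_n<n/2)\le(2\sqrt\varepsilon)^n$. By \eqref{m2}, $\E[N(u(2n))^{2p}]\le C_1^{2n}N(f)^{2p}$, with $C_1$ independent of $\varepsilon$. By Jensen's inequality, $M(2n):=\E[N(u(2n))^p]\ge e^{-2p\mu n}N(f)^p$. So we can fix $\varepsilon$ so small that, for all $n\ge1$,
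\[
\E\big[N(u(2n))^p;\,S_n<n/2\big]\le C_1^n(2\sqrt\varepsilon)^{n/2}N(f)^p\le\tfrac12M(2n).
\]
Consequently $V_n(f)\ge\frac12c_0^p(1+c)^{n/2}M(2n)$.

\emph{Step 4.} Let $\tilde h$ be $h$ rescaled to $J$. By Lemma \ref{irr} on $J$, there is $s$ such that $u^{J,\tilde h}(s)\ge f$ with positive probability. Hence
\[
\E\big[N_J(u^{J,\tilde h}(s+2n))^p\big]\ge c'V_n(f),\qquad c'>0 .
\]
By \eqref{scale} and Step 3, $L^{-2}\Gamma_p^\pm(\lambda\sqrt L;h)\ge\Gamma_p^\pm(\lambda;f)+\frac14\log(1+c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix a sign and put $\Psi(\lambda;f)=\lambda^{-4}\Gamma_p^\pm(\lambda;f)$. Given $\lambda<\lambda'$, choose $\lambda<\lambda_1<\lambda_2<\cdots\uparrow\lambda'$ with every $(\lambda_n/\lambda)^2$ rational. By Lemmas \ref{comp}$(ii)$ and \ref{strict}, for $n\ge2$,
\[
\Gamma_p^\pm(\lambda';h)\ge\Gamma_p^\pm(\lambda_n;h)\ge\lambda_n^4\Psi(\lambda_1;f).
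\]
Letting $n\to\infty$ and using Lemma \ref{strict} once more, we get
\[
\Psi(\lambda';h)\ge\Psi(\lambda_1;f)>\Psi(\lambda;f)
\]
for all non-zero $f$ and $h$. The case $f=h$ is the strict monotonicity, which gives the two thresholds. The general case shows that they do not depend on the initial value. Finally, $\lambda_L\le\lambda_U$ because $\Gamma_p^-\le\Gamma_p^+$.
\end{proof}

\section{Proof of Theorem \ref{T3} and Corollary \ref{C4}}

We begin with a perturbation estimate, and with a bound for the linear equation that is uniform in the initial value.

\begin{lem}\label{pert}
Let $u$ and $\tilde u$ be solutions on an interval $I$ with the same initial value $f$, and with coefficients $\sigma$ and $\tilde\sigma$ satisfying $(A.2)$. For $k\ge2$ and $t\le T$ we have $\sup_x\|u(t,x)\|_k\le C\|f\|_{L^\infty}$ and
\[
\sup_x\|u(t,x)-\tilde u(t,x)\|_k\le C\sup_{s\le T,\,y\in I}\|(\sigma-\tilde\sigma)(\tilde u(s,y))\|_k .
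\]
Here $C$ depends only on $k$, $T$, $\lambda$ and an upper bound for the Lipschitz constant of $\sigma$.
\end{lem}

\begin{proof}
Let $B$ be the supremum on the right and $e(t)$ the square of the left-hand side. The Dirichlet kernel of $I$ is at most $g$, so Burkholder's inequality gives $e(t)\le C\int_0^t(t-s)^{-1/2}(e(s)+B^2)ds$. Apply Gronwall's lemma. The first bound is proved in the same way.
\end{proof}

\begin{lem}\label{lin}
There are a number $\gamma_p(\beta)$ and a constant $C$, locally bounded in $\beta\ge0$, such that for all $t\ge0$ and $f\in\C_{(0,1)}$,
\[
C^{-1}e^{\gamma_p(\beta)t}N(f)^p\le\E[N(Z^f(t))^p]\le Ce^{\gamma_p(\beta)t}N(f)^p .
\]
\end{lem}

\begin{proof}
Let $\overline m(t)$ and $\underline m(t)$ be the supremum and the infimum of $\E[N(Z^f(t))^p]$ over all $f$ with $N(f)=1$. By the Markov property, $\overline m$ is submultiplicative and $\underline m$ is supermultiplicative. We claim that $\overline m\le C\underline m$. For $t\le1$ this follows from \eqref{m2} and Jensen's inequality.

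Let $t\ge1$, and put $m_0=\E[N(Z^\varphi(t-1))^p]$. Conditioning on the noise after time $1$ and using $P_1f\ge cN(f)\varphi$, we get $\underline m(t)\ge c^pm_0$. By time reversal in the chaos expansion, $N(Z^f(t))$ has the law of $\int f(y)Z^\varphi(t,y)dy$. By \eqref{m1}, applied conditionally on $\F_{t-1}$, we have $\|Z^\varphi(t,y)\|_p\le C\varphi(y)m_0^{1/p}$. Minkowski's inequality now gives $\overline m(t)\le Cm_0$, and the claim follows.

Thus $t^{-1}\log\overline m(t)$ and $t^{-1}\log\underline m(t)$ have a common limit $\gamma_p(\beta)$, and $\underline m(t)\le e^{\gamma_p(\beta)t}\le\overline m(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
$(i)$ By Lemma \ref{lin} the exponent exists and is the limit, locally uniformly in $\beta$, of $t^{-1}\log\E[N(Z^\varphi(t))^p]$. These functions are continuous in $\beta$ by Lemma \ref{pert}, hence so is $\gamma_p$. The lower bound in \eqref{gam} follows from Theorem \ref{T1}. The upper bound follows from $Z^\varphi\le Z^{\R,1}$ and Theorem \ref{GLthm}. Since $\gamma_p(0)=-p\mu$ and $\gamma_p(\beta)\to\infty$, there is a positive zero. It is unique by Theorem \ref{T2}.

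$(ii)$ For the upper bound, take $K'>K_+$, and put $\gamma=\gamma_p(\lambda K')$ and $\tilde\sigma(u)=\min\{\sigma(u),K'u\}$ for $u\ge0$. Then $\sigma-\tilde\sigma$ is bounded. By Lemmas \ref{pert}, \ref{comp}$(ii)$ and \ref{lin}, for every $T>0$ and every $f$,
\[
\|N(u^f(T))\|_p\le(Ce^{\gamma T})^{1/p}N(f)+C_T,
\]
where $C$ does not depend on $T$. So there is $R$ such that $\E[N(u^f(T))^p]\le2Ce^{\gamma T}N(f)^p$ when $N(f)\ge R$. When $N(f)\le R$, this expectation is at most $C_T'R^{p-1}N(f)$ by \eqref{m2}. Since $\E[N(u_\lambda(t))]=e^{-\mu t}N(u_0)$, we obtain
\[
M((n+1)T)\le2Ce^{\gamma T}M(nT)+C_T''e^{-\mu nT}.
\]
Hence $\Gamma_p^+\le\max\{\gamma+T^{-1}\log(2C),-\mu\}$. Let $T\to\infty$ and then $K'\downarrow K_+$.

For the lower bound, suppose that $\gamma_p(\lambda K_-)>-\mu$. This forces $K_->0$. Take $0<K'<K_-$ with $\gamma=\gamma_p(\lambda K')>-\mu$, and put $\tilde\sigma(u)=\max\{\sigma(u),K'u\}$. Again $\sigma-\tilde\sigma$ is bounded. The same three lemmas give, for each $T$, a number $R$ such that
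\[
\E[N(u^f(T))^p]\ge\rho N(f)^p\quad\text{when }N(f)\ge R,\qquad\rho=e^{\gamma T}/(2C).
\]
Take $T$ so large that $\rho\ge e^{-\mu T}$, and let $\Theta(y)=(y^p-R^{p-1}y)_+$. If $N(f)\ge R$, then
\[
\E[\Theta(N(u^f(T)))]\ge\rho N(f)^p-e^{-\mu T}R^{p-1}N(f)\ge\rho\,\Theta(N(f)).
\]
If $N(f)\le R$, then $\Theta(N(f))=0$, so the inequality between the outer terms still holds. Therefore $M(s+nT)\ge\rho^n\E[\Theta(N(u_\lambda(s)))]$. By Lemma \ref{irr}, the last expectation is positive for some $s$. Hence $\Gamma_p^-\ge\gamma-T^{-1}\log(2C)$. Let $T\to\infty$ and then $K'\uparrow K_-$.

$(iii)$ For $x,y\in[0,1]$ put $r=|x-y|$ and $s=x+y-1$, and define
\[
\psi(x,y)=\cosh(a(1-r))\cos(bs)-\cos(b(1-r))\cosh(as).
\]
This function is Lipschitz and vanishes on the boundary $|s|=1-r$ of the square.

It is positive inside the square, because $\cos(bz)/\cosh(az)$ is strictly decreasing on $[0,1]$. Indeed, the derivative of this quotient has the sign of $-D(z)$, where
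\[
D(z)=b\sin(bz)\cosh(az)+a\cos(bz)\sinh(az).
\]
We have $D(0)=0$, and $D(1)=0$ by the equations for $a$ and $b$. The derivative $D'(z)=(a^2+b^2)\cos(bz)\cosh(az)$ changes sign exactly once, from positive to negative. So $D>0$ on $(0,1)$.

Off the diagonal, $\frac12(\partial_x^2+\partial_y^2)=\partial_r^2+\partial_s^2$. The equations for $a$ and $b$ also give $\partial_r\psi=-\frac12\beta^2\psi$ at $r=0^+$. Thus, in the sense of distributions,
\[
\tfrac12(\partial_x^2+\partial_y^2)\psi+\beta^2\delta(x-y)\psi=(a^2-b^2)\psi .
\]
By Duhamel's formula, $e^{(a^2-b^2)t}\psi$ solves
\[
m(t,x,y)=(P_t\otimes P_t)m_0(x,y)+\beta^2\int_0^t\!\!\int_0^1g_D(t-t',x,z)g_D(t-t',y,z)m(t',z,z)dzdt'
\]
with $m_0=\psi$. By It\^o's isometry, $\E[Z^f(t,x)Z^f(t,y)]$ solves the same equation with $m_0=f\otimes f$. Picard iteration shows that locally bounded solutions are unique and monotone in $m_0$.

Choose non-zero $f,h\in\C_{(0,1)}$ with $f\otimes f\le\psi\le h\otimes h$. One can take $f$ small with compact support in $(0,1)$, and $h=C\sqrt\varphi$. Then
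\[
\E[Z^f(t,x)^2]\le e^{(a^2-b^2)t}\psi(x,x)\le\E[Z^h(t,x)^2],
\]
so $\gamma_2(\beta)=a^2-b^2$. This vanishes exactly when $a=b=a_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
The function $\gamma_p$ is negative below $\beta_p$ and positive above it. So \eqref{window}, and the statements for $K_-=K_+$, follow from Theorem \ref{T3}$(ii)$.

For the example, fix numbers $0<k_-<k_+$. Consider coefficients $\sigma(u)=u\,\kappa(\log u)$, $u>0$, where $\kappa:\R\to[k_-,k_+]$ is $1$-Lipschitz. They all satisfy \eqref{KL} and have Lipschitz constant at most $k_++1$. Let $\lambda_1,\lambda_2,\dots$ enumerate the positive rationals, and put $k_n=k_+$ for even $n$ and $k_n=k_-$ for odd $n$. We construct functions $\kappa_n$ that equal $k_n$ near $+\infty$, starting from $\kappa_1\equiv k_-$.

Given $\kappa_n$, Theorem \ref{T3}$(ii)$ provides a time $t_n\ge n$ at which the corresponding solutions satisfy
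\[
\big|\max\{t_n^{-1}\log M(t_n),-\mu\}-\max\{\gamma_p(\lambda k_n),-\mu\}\big|<1/n\qquad(\lambda=\lambda_1,\dots,\lambda_n).
\]
These solutions have bounded moments of all orders on $[0,t_n]$. By Lemma \ref{pert} there is therefore $R_n$ with the following property: changing $\kappa_n$ on $(R_n,\infty)$, within our class, changes $\log M(t_n)$ by at most $1$ for each of these $\lambda$. We take $R_n>R_{n-1}+1$, and so large that $\kappa_n(R_n)=k_n$. Let $\kappa_{n+1}$ agree with $\kappa_n$ on $(-\infty,R_n]$ and equal $k_{n+1}$ near $+\infty$.

The limit $\kappa$ of the $\kappa_n$ gives a coefficient with $K_\pm=k_\pm$. Looking along the even and the odd $t_n$, we see that for rational $\lambda$, $\Gamma_p^+(\lambda)>0$ if $\lambda K_+>\beta_p$, and $\Gamma_p^-(\lambda)<0$ if $\lambda K_-<\beta_p$. Together with \eqref{window}, this gives $\lambda_L=\beta_p/K_+$ and $\lambda_U=\beta_p/K_-$.
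\end{proof}

\section{Proof of Theorem \ref{T5} and Corollary \ref{C6}}

Both upper bounds come from an estimate that is uniform in the interval.

\begin{lem}\label{up}
Let $\lambda=1$ and $\varepsilon>0$. There is $C$ such that for every interval $I$, bounded or equal to $\R$, and all $f\in\C_I$ and $t\ge0$,
\[
\sup_x\E[u^{I,f}(t,x)^p]\le C(1+\|f\|_{L^\infty})^p\exp\big((c_pK_+^4+\varepsilon)t\big).
\]
\end{lem}

\begin{proof}
By Lemma \ref{comp}$(iii)$ and Fatou's lemma, we may assume that $I$ is bounded. Take $K'>K_+$ and $T>0$, and put $m(t)=\sup_x\|u^{I,f}(t,x)\|_p$.

Conditionally on $\F_t$, replace $\sigma$ by $\min\{\sigma(u),K'u\}$ during $[t,t+T]$. By Lemma \ref{pert}, this changes the solution by at most a constant $C_T$ in $L^p(\Omega)$, and $C_T$ depends neither on $I$ nor on $u^{I,f}(t)$. By Lemma \ref{comp}, the $p$-th moment of the modified solution is at most that of the linear solution on $\R$ with $\beta=K'$, started from $u^{I,f}(t)$. Lemma \ref{flat} now gives
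\[
m(t+T)\le A_{K'}(T)^{1/p}m(t)+C_T .
\]
Also $m\le C_T'\|f\|_{L^\infty}$ on $[0,T]$, and $A_{K'}(T)\ge1$. Iterating, we get
\[
m(t)\le C(1+\|f\|_{L^\infty})(1+t)A_{K'}(T)^{t/(pT)} .
\]
By Theorem \ref{GLthm}, $T^{-1}\log A_{K'}(T)<c_pK_+^4+\varepsilon$ for $K'$ close to $K_+$ and $T$ large.
\end{proof}

For the lower bounds we use that, for all sufficiently large $L$ and every non-zero initial value,
\begin{align}\label{low}
L^{-2}\Gamma_p^-(\sqrt L)\ge c_pK_-^4-p\mu L^{-2}.
\end{align}
If $K_->0$, this follows from Theorem \ref{T3}$(ii)$ and \eqref{gam}. If $K_-=0$, it is Jensen's inequality.

\begin{proof}[Proof of Theorem \ref{T5}]
By \eqref{scale}, $u_\lambda(t,x)$ has the law of the solution on $(0,\lambda^2)$ with intensity $1$, evaluated at $(\lambda^4t,\lambda^2x)$. Lemma \ref{up} gives the upper bound.

For the lower bound, fix a large $L$ and $\delta\in(0,t)$. Choose $\eta>0$ and a compact interval $\Lambda_0\subset(0,1)$ of positive length on which $u_0\ge\eta$. Put $n=\lfloor\lambda^2/L\rfloor$ and $\lambda'=\sqrt{Ln}\le\lambda$. For large $\lambda$, the interval $\Lambda_0$ contains an interval $I_n=(j/n,(j+1)/n)$.

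By Lemma \ref{comp}$(i)$, $u_{\lambda'}$ dominates the solution on $I_n$ started from $\eta\varphi(nx-j)$. By \eqref{scale}, the latter is $\tilde u(n^2t,nx-j)$, where $\tilde u$ solves \eqref{spde} with intensity $\sqrt L$ and initial value $\eta\varphi$. The law of $\tilde u$ does not depend on $\lambda$. For $x\in\Lambda$, Lemma \ref{comp}$(ii)$ and conditioning on $\F_{t-\delta}$ give
\begin{align*}
\E[u_\lambda(t,x)^p]&\ge\E[u_{\lambda'}(t,x)^p]\ge\E\big[\big(P_\delta[u_{\lambda'}(t-\delta)](x)\big)^p\big]\\
&\ge(c/n)^p\,\E\big[N\big(\tilde u(n^2(t-\delta))\big)^p\big],
\end{align*}
where $c>0$ is the minimum of $g_D(\delta,\cdot,\cdot)$ on $\Lambda\times\Lambda_0$. Since $n^2/\lambda^4\to L^{-2}$, the lower limit in the theorem is at least $(t-\delta)L^{-2}\Gamma_p^-(\sqrt L;\eta\varphi)$. Apply \eqref{low}, and let $L\to\infty$ and $\delta\to0$. The statement on the energy follows by integrating in $x$.
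\end{proof}

\begin{proof}[Proof of Corollary \ref{C6}]
Lemma \ref{up} gives the upper bound. For the lower bound, take an interval $J$ of large length $L$ that contains $x$ and a point where the initial value is positive. Take a non-zero $f\in\C_J$ below the initial value. Then $u\ge u^{J,f}$ by Lemma \ref{comp}$(i)$. By \eqref{scale} and \eqref{low},
\[
\liminf_{t\to\infty}t^{-1}\log\E[u(t,x)^p]\ge c_pK^4-p\mu L^{-2}.
\]
Let $L\to\infty$.
\end{proof}

\section{Appendix}

Here are the quoted results, in the form in which they were used.

\begin{thm}[Gy\"ongy \cite{Gy}]\label{Gy}
Let $\sigma$ be Lipschitz, and let $u_0$ be continuous with $u_0(0)=u_0(1)=0$. Put $B_i(t)=\sqrt n\,w([0,t]\times[\frac in,\frac{i+1}n])$ and $X_0=X_n=0$. For $0<i<n$, let $X_i(0)=u_0(i/n)$ and
\[
dX_i=\tfrac{n^2}2(X_{i+1}-2X_i+X_{i-1})dt+\sqrt n\,\lambda\sigma(X_i)dB_i .
\]
Then for each $t>0$, the piecewise linear interpolation of the points $(i/n,X_i(t))$ converges to $u_\lambda(t,x)$ in every $L^k(\Omega)$, uniformly in $x$.
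\end{thm}

\begin{thm}[\cite{EJS,Hob}; see also \cite{CFG}]\label{Ho}
Let $\rho$ and $\tilde\rho$ be Lipschitz on $[0,\infty)$, with $\rho(0)=\tilde\rho(0)=0$ and $|\rho|\le|\tilde\rho|$. Let $X^x$ and $\tilde X^x$ solve $dX=\rho(X)dB$ and $d\tilde X=\tilde\rho(\tilde X)dB$, started from $x\ge0$. If $F$ is continuous, convex and of polynomial growth, then $x\mapsto\E F(X_t^x)$ is convex and $\E F(X_t^x)\le\E F(\tilde X_t^x)$.
\end{thm}

\begin{thm}[Lewis and Thompson \cite{LT}; see also \cite{Kla}]\label{LT}
If $\nu'\preceq\nu$ and $j$ is a log-concave probability density, then $\nu'*j\preceq\nu*j$.
\end{thm}

These references define the order for probability measures by requiring that any two quantiles of $\nu'$ be at most as far apart as the corresponding quantiles of $\nu$. This is equivalent to our definition.

\begin{thm}[Kahane \cite{Kah}]\label{Ka}
Let $\xi_1$ and $\xi_2$ be continuous centred Gaussian fields on $\R$ with bounded covariances, the first pointwise at least the second. Then for every finite measure $m$ and every $p\ge1$,
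\[
\E\Big[\Big(\int e^{\xi_1-\frac12\E\xi_1^2}dm\Big)^p\Big]\ge\E\Big[\Big(\int e^{\xi_2-\frac12\E\xi_2^2}dm\Big)^p\Big].
\]
\end{thm}

\begin{thm}[{Ghosal and Lin \cite[Theorem 1.1]{GL}, building on Das and Tsai \cite{DT}}]\label{GLthm}
For every $p>0$, the linear equation on $\R$ with initial value $1$ satisfies
\[
\lim_{t\to\infty}t^{-1}\log\E[Z^{\R,1}(t,0)^p]=\beta^4p(p^2-1)/24 .
\]
\end{thm}

This is stated in \cite{GL} for $\beta=1$, and the general case follows by scaling.

\end{document}
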